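\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=(\alph*)}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\dM}{\partial M}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

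\begin{document}

\title{A Short Construction of the Complex\\ Induced by an Elliptic Pre-Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Leder proved that every elliptic pre-complex on a compact manifold with boundary becomes a complex after a canonical correction of order zero in Boutet de Monvel's calculus. We give a short proof of their theorem. Each step of the induction takes the least-squares inverse of one overdetermined elliptic operator, which carries no boundary condition, and the rest of the step is algebra. The construction produces an exact homotopy formula. From it we read off the Hodge-like decompositions in $W^{s,p}$, the cohomology, and a solution formula for the associated overdetermined boundary-value problems. We also recover the solution of the Saint-Venant compatibility problem.
\end{abstract}

{\footnotesize\tableofcontents}

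%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction, main results and applications}

\subsection{Statement of the problem}

In solving Calabi's problem of recognizing the Lie derivatives of a Riemannian metric, Kupferman and Leder \cite{KL25} were led to a general question:

\begin{quote}
Let $A_0,A_1,\dots$ be differential operators on a compact manifold with boundary, such that $A_kA_{k-1}$ has no larger order than $A_{k-1}$. Can terms of order zero be added to them so as to obtain a complex with a Hodge theory?
\end{quote}

Two examples are the exterior covariant derivatives of a curved connection, and the Killing operator followed by the covariant curl-curl operator. Under an ellipticity assumption, which makes the sequence an \emph{elliptic pre-complex}, they showed that the answer is yes, with nonlocal corrections. Our purpose is to give a simpler proof.

\subsection{History of the problem}

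The earlier work falls into four groups:
\begin{enumerate}
\item Calabi \cite{Cal61} constructed a complex beginning with the Killing operator on manifolds of constant curvature.
\item Complexes in Boutet de Monvel's calculus \cite{Bou71} were studied by Rempel and Schulze \cite{RS82} and by Schulze and Seiler \cite{SS19}. Krupchyk, Tarkhanov and Tuomela \cite{KTT07} treated quasicomplexes, for which consecutive compositions vanish at the level of principal symbols.
\item Elliptic pre-complexes, and all the theorems proved below, are due to Kupferman and Leder \cite{KL25}.
\item Leder extended the theory to Douglis--Nirenberg systems and to Dirichlet conditions \cite{Led25a}, and gave a version adapted to linearized Ricci curvature \cite{Led25b}. We do not treat these extensions.
\end{enumerate}

The proof in \cite[Sec.~4]{KL25} is an induction. Its step derives several a priori estimates, using among other things a boundary-value problem for the square $\cA_k^*\cA_k$ of the corrected operator. It then proves a closed range theorem and two regularity theorems for weak solutions. An inverse is obtained from the open mapping theorem, is placed in the calculus, and is finally shown to have class zero. The Hodge-like decomposition requires a further closed range argument.

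\subsection{One operator without boundary conditions}

Suppose that $\cA_{k-1}$ has been constructed, and that the orthogonal projection $\Pi_k$ onto its range is known to lie in the calculus. The next operator has to be $\cA_k=A_k(\id-\Pi_k)$. We consider
\[
D=\cA_k\oplus\Lambda\Pi_k,
\]
where $\Lambda$ is an invertible operator of the same order as $A_k$. The equation $\Pi_k\psi=0$ encodes both the adjoint equation and its boundary condition. As a result, $D$ has injective symbols, a single order, and class zero. Such an operator has a least-squares inverse in the calculus, and one block of that inverse gives $\Pi_{k+1}$. This replaces all of the steps listed above.

We keep three things from \cite{KL25}: the induction, the formula for $\cA_k$, and the observation that the adjoint and its boundary operator factor through $\Pi_k$, which is used there to prove an estimate \cite[Sec.~4.2]{KL25}. Reducing an operator to order zero and passing to $T^*T$ is classical \cite{RS82,SS19}. Completing an operator by a complementary projection is familiar from algebras of Toeplitz type \cite{Sei12}. Our contribution is the observation that these devices, applied to $D$, carry out the whole induction step. No result of \cite{KL25} is used.

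\subsection{Main results}

Below, $B_k^*$ is the boundary operator that accompanies $A_k^*$ in Green's formula. Precise statements are in Section~\ref{sec:pre}.

\begin{theorem*}[Induced elliptic complex]
For an elliptic pre-complex $(A_\bullet)$, exactly one sequence of adapted Green operators $(\cA_\bullet)$ satisfies
\[
\cA_k\cA_{k-1}=0
\qquad\text{and}\qquad
\cA_k=A_k\ \text{ on }\ \ker(\cA_{k-1}^*\oplus B_{k-1}^*).
\]
The differences $\cA_k-A_k$ have order zero and class zero.
\end{theorem*}

\begin{theorem*}[Hodge-like decomposition]
The space $\sH^k=\ker(\cA_k\oplus\cA_{k-1}^*\oplus B_{k-1}^*)$ has finite dimension and represents the cohomology of $(\cA_\bullet)$. The domain of $\cA_k$ is the orthogonal sum of $\sH^k$, the range of $\cA_{k-1}$, and $\cA_k^*(\ker B_k^*)$. The decomposition extends to $W^{s,p}$ for $s\in\Nz$ and $1<p<\infty$.
\end{theorem*}

\subsection{The structure of this paper}

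Section~\ref{sec:survey} lists the facts we quote about the calculus and derives the least-squares inverse from them. Section~\ref{sec:pre} contains the definitions, the theorems and their consequences. The induction is carried out in Section~\ref{sec:proof}, and Section~\ref{sec:SV} applies it to the Saint-Venant problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary survey: Green operators of class zero}
\label{sec:survey}

\subsection{The calculus}

Let $M$ be a compact Riemannian manifold with smooth, possibly empty, boundary. Vector bundles are Hermitian; for real bundles see the end of Section~\ref{sec:stage4}. We write $\Gamma(\E)$ for the sections that are smooth up to the boundary, and $\ip{\cdot}{\cdot}$ for the $L^2$-products on $M$ and on $\dM$. Kernels are taken in $\Gamma(\E)$ unless stated otherwise.

For $m\in\mathbb{Z}$, let $\fG^m$ be the space of Green operators $\Gamma(\E)\to\Gamma(\F)$ of order $m$ and class zero, denoted $\mathrm{OP}(\mathfrak{S}^{m,0})$ in \cite{KL25}. Each is the sum of a truncated classical pseudodifferential operator with the transmission property and a classical singular Green operator of class zero. The space $\fG^m$ contains the differential operators of order at most $m$. It also contains the \emph{smoothing} operators, by which we mean those with kernel smooth on $M\times M$.

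We quote five standard facts \cite{Bou71,RS82,Gru90,Gru96}.

\begin{enumerate}[label=(G\arabic*),itemsep=3pt]
\item \emph{Algebra.} If $n\le0$, then $\fG^m\fG^n\subseteq\fG^{m+n}$, and $\fG^n$ is closed under $L^2$-adjoints.

\item \emph{Continuity.} Elements of $\fG^m$ are continuous $W^{s+m,p}\to W^{s,p}$ whenever $s,s+m\in\Nz$ and $1<p<\infty$.

\item \emph{Symbols.} Each $P\in\fG^m$ has an interior and a boundary principal symbol,
\[
\sigma_M(P)(x,\xi):\E_x\to\F_x,
\qquad
\sigma_{\dM}(P)(x,\xi'):\sS(\overline{\R}_+;\E_x)\to\sS(\overline{\R}_+;\F_x),
\]
for nonzero $\xi\in T^*_xM$ and $\xi'\in T^*_x\dM$, where $\sS$ denotes Schwartz functions. We write $\sigma(P)$ for either one, evaluated at a fixed covector. Symbols are linear, multiplicative, and zero on $\fG^{m-1}$. For $P\in\fG^0$, the boundary symbol is bounded on $L^2(\R_+)$, and $\sigma(P^*)=\sigma(P)^*$. A trace operator $B$ has a boundary symbol with values in the fiber of its target bundle, and interior symbol zero by convention. For $P\in\fG^0$, the operator $BP$ is a trace operator of the same order, and $\sigma(BP)=\sigma(B)\sigma(P)$.

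\item \emph{Parametrices.} Let $N\in\fG^0$ have invertible interior symbols. For each $(x,\xi')$ there is a bounded operator $c$ on $L^2(\R_+)$, preserving $\sS$, such that $c\,\sigma_{\dM}(N)(x,\xi')-\id$ is an integral operator with Schwartz kernel. If the boundary symbols of $N$ are also bijective on $\sS$, there is a $C\in\fG^0$ such that $CN-\id$ and $NC-\id$ are smoothing.

\item \emph{Order reduction} \cite[Secs.~4--5]{Gru90}. For every $\E$ and $m\in\Nz$ there is a bijection $\Lambda\in\fG^m$ of $\Gamma(\E)$, with bijective symbols, such that $\Lambda^{-1}\in\fG^{-m}$.
\end{enumerate}

Identities between such operators are proved on smooth sections. They extend by density to the Sobolev spaces on which every factor is continuous.

\subsection{Overdetermined elliptic operators}

An operator in $\fG^m$ is \emph{overdetermined (OD) elliptic} if all its interior and boundary symbols are injective. We shall invert such an operator in the least-squares sense. The argument is standard, and we give it in full.

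\begin{lemma}
\label{lem:hilbert}
Let $V$ be a linear subspace of a Hilbert space $X$, and let $N,C$ be bounded operators on $X$ preserving $V$. Suppose that $N=N^*$, and that $K=CN-\id$ is compact with range in $V$. Then the kernel of $N$ in $X$ is a finite-dimensional subspace of $V$. If $\cS_0$ is the orthogonal projection onto it, then $N+\cS_0$ is bijective on $X$ and on $V$.
\end{lemma}

\begin{proof}
Since $CN$ is Fredholm, $N$ has finite-dimensional kernel and closed range. As $N$ is self-adjoint, $N+\cS_0$ is invertible on $X$. The identity $u=CNu-Ku$ shows that $Nu\in V$ implies $u\in V$. Hence the kernel lies in $V$, and so $(N+\cS_0)u\in V$ also implies $u\in V$.
\end{proof}

\begin{proposition}[Least-squares inverse]
\label{prop:ls}
Let $m\in\Nz$ and let $D\in\fG^m$ be OD elliptic. Then $\ker D$ is finite-dimensional, so that the orthogonal projection $\cS$ onto it is smoothing. There is a $Q\in\fG^{-m}$ such that
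\[
QD=\id-\cS,\qquad \cS Q=0,\qquad (DQ)^*=DQ.
\]
\end{proposition}

\begin{proof}
Take $\Lambda$ from (G5), and set $T=D\Lambda^{-1}\in\fG^0$ and $N=T^*T$. The symbols of $T$ are injective, hence so are the symbols $\sigma(N)=\sigma(T)^*\sigma(T)$. The interior ones are therefore invertible. The boundary ones are bijective on $\sS$, by the first part of (G4) and Lemma~\ref{lem:hilbert} with $X=L^2(\R_+;\E_x)$ and $V=\sS$. Thus $N$ has a parametrix $C\in\fG^0$.

Apply Lemma~\ref{lem:hilbert} again, with $X=L^2\Gamma(\E)$ and $V=\Gamma(\E)$. We find that $\ker N=\ker T=\Lambda(\ker D)$ is finite-dimensional, and that $N+\cS_0$ has a bounded self-adjoint inverse $R$. Write $C(N+\cS_0)=\id+K$ and $(N+\cS_0)C=\id+K'$, with $K,K'$ smoothing. Then
\[
R=C-KC+KRK'\in\fG^0,
\]
because $KRK'$ is smoothing. Define
\[
Q=(\id-\cS)\Lambda^{-1}RT^*\in\fG^{-m}.
\]
Then $\cS Q=0$, and $DQ=TRT^*$ is self-adjoint. Finally, $RN=\id-\cS_0$ and $\Lambda^{-1}\cS_0$ maps into $\ker D$, so
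\[
QD=(\id-\cS)\Lambda^{-1}(\id-\cS_0)\Lambda=\id-\cS.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic pre-complexes}
\label{sec:pre}

\subsection{Adapted Green operators}

The definitions in this section follow \cite[Sec.~3]{KL25}. Let $\gamma_j$ denote the $j$-th normal derivative at $\dM$. A \emph{normal system} associated with order $m$ is a boundary operator
\[
B=B_{(0)}\oplus\dots\oplus B_{(m-1)},
\qquad
B_{(i)}=\sum_{j\le i}b_{ij}\gamma_j,
\]
where $b_{ij}$ is a differential operator on $\dM$ of order at most $i-j$, and the bundle maps $b_{ii}$ are surjective. Given boundary data $h=(h_i)$, one can solve these triangular equations successively for $\gamma_0\phi,\dots,\gamma_{m-1}\phi$. The trace theorem then provides, for $s\ge m$, a section $\phi$ with
\begin{equation}
\label{eq:lift}
B\phi=h,\qquad \|\phi\|_{s,p}\lesssim\sum_i\|h_i\|_{s-i-1/p,p},
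\end{equation}
which can be taken smooth if $h$ is smooth.

\begin{definition}
A differential operator $A:\Gamma(\E)\to\Gamma(\F)$ of order $m$ is \emph{adapted} if there are normal systems $B:\Gamma(\E)\to\Gamma(\G)$ and $B^*:\Gamma(\F)\to\Gamma(\G)$, associated with order $m$, such that
\[
\ip{A\psi}{\eta}=\ip{\psi}{A^*\eta}+\ip{B\psi}{B^*\eta}
\]
for all smooth $\psi,\eta$. An \emph{adapted Green operator} is a sum $\cA=A+G$ with $A$ adapted and $G\in\fG^0$. We put $\cA^*=A^*+G^*$.
\end{definition}

Here $A^*$ is the formal adjoint of $A$, whereas the star on $B^*$ is only a label. By (G1), Green's formula persists:
\begin{equation}
\label{eq:green}
\ip{\cA\psi}{\eta}=\ip{\psi}{\cA^*\eta}+\ip{B\psi}{B^*\eta}.
\end{equation}

\begin{lemma}
\label{lem:green}
Let $\eta$ and $\zeta$ be smooth. Then $\ip{\cA\psi}{\eta}=\ip{\psi}{\zeta}$ for all smooth $\psi$ if and only if $\cA^*\eta=\zeta$ and $B^*\eta=0$.
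\end{lemma}

\begin{proof}
Sufficiency is \eqref{eq:green}. For necessity, sections $\psi$ supported in the interior give $\cA^*\eta=\zeta$. Then $\ip{B\psi}{B^*\eta}=0$ for all $\psi$, and $B$ is onto.
\end{proof}

We use the notation
\[
\begin{aligned}
\sR(\cA)&=\cA(\Gamma(\E)), &\qquad \sR(\cA^*;B^*)&=\cA^*(\ker B^*),\\
\sN(\cA)&=\ker\cA, & \sN(\cA^*,B^*)&=\ker(\cA^*\oplus B^*).
\end{aligned}
\]
The ranges $\sR^{s,p}$ are defined in the same way, with the operators acting on $W^{s+m,p}$. The null spaces $\sN^{s,p}$ are understood weakly. With $1/p+1/q=1$, the spaces $\sN^{s,p}(\cA)$ and $\sN^{s,p}(\cA^*,B^*)$ consist of the $W^{s,p}$-sections that annihilate $\sR^{0,q}(\cA^*;B^*)$ and $\sR^{0,q}(\cA)$, respectively.

\subsection{Elliptic pre-complexes}

Let $A_k:\Gamma(\E_k)\to\Gamma(\E_{k+1})$, $k\in\Nz$, be adapted differential operators of orders $m_k$, with boundary operators $B_k$ and $B_k^*$. All objects with a negative index are zero.

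\begin{definition}
\label{def:pre}
The sequence $(A_\bullet)$ is an \emph{elliptic pre-complex} if for every $k$:
\begin{enumerate}
\item The system $(A_{k-1}^*\oplus A_k,B_{k-1}^*)$ is OD elliptic. That is, for both kinds of symbol and at every nonzero covector, the symbols of $A_{k-1}^*$, $A_k$ and all the $B^*_{k-1,(i)}$, taken in orders $m_{k-1}$, $m_k$ and $i$, have no common nonzero null vector.
\item The order of $A_kA_{k-1}$ is at most $m_{k-1}+\epsilon_k$, where $\epsilon_k=\min(0,m_k-1)$.
\end{enumerate}
\end{definition}

For $m_k\ge1$ we have $\epsilon_k=0$, and this is the definition of \cite{KL25}. The proof there treats terms of order zero as being of lower order than $A_k$, so it tacitly assumes $m_k\ge1$. The number $\epsilon_k$ lets us include $m_k=0$ as well.

Some proviso of this kind is necessary. On trivial line bundles, take the multiplication operators $A_0,\dots,A_4$ given by $1,1,f,1,0$, followed by zero bundles, where the zero set of $f$ is a small closed ball $Z$. Condition (a) holds, and all orders are zero. Properties (a) and (b) of Theorem~\ref{thm:main} below force $\cA_0=1$, $\cA_1=0$ and $\cA_2=f$. An $L^2$-bounded $\cA_3$ would then be multiplication by the indicator function of $Z$, which does not preserve smoothness.

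\subsection{The induced elliptic complex}

\begin{theorem}[Induced elliptic complex]
\label{thm:main}
Let $(A_\bullet)$ be an elliptic pre-complex. There is a unique sequence of adapted Green operators $\cA_k:\Gamma(\E_k)\to\Gamma(\E_{k+1})$ such that for every $k\in\Nz$:
\begin{enumerate}
\item $\cA_k\cA_{k-1}=0$.
\item $\cA_k=A_k$ on $\sN(\cA_{k-1}^*,B_{k-1}^*)$.
\end{enumerate}
Moreover, there are operators $\cP_k:\Gamma(\E_{k+1})\to\Gamma(\E_k)$ in $\fG^{-m_k}$ such that:
\begin{enumerate}[start=3]
\item The operator $\Pi_{k+1}=\cA_k\cP_k\in\fG^0$ equals $A_k\cP_k$, and is the projection onto the first summand of the $L^2$-orthogonal, topologically direct decomposition
\[
\Gamma(\E_{k+1})=\sR(\cA_k)\oplus\sN(\cA_k^*,B_k^*).
\]
\item The correction $G_k=\cA_k-A_k$ equals $-A_kA_{k-1}\cP_{k-1}$ and lies in $\fG^{\epsilon_k}\subseteq\fG^0$.
\item The space $\sH^k=\ker(\cA_k\oplus\cA_{k-1}^*\oplus B_{k-1}^*)$ is finite-dimensional. If $\cS_k$ is the orthogonal projection onto it, then $\Pi_k\cP_k=\cS_k\cP_k=0$ and
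\begin{equation}
\label{eq:homotopy}
\cA_{k-1}\cP_{k-1}+\cP_k\cA_k+\cS_k=\id.
\end{equation}
\end{enumerate}
\end{theorem}

Items (a)--(d) comprise the theorem and both propositions of \cite[Sec.~3.3]{KL25}. The recursion for $G_k$ given there has the additional term $-A_kG_{k-1}\cP_{k-1}$, which vanishes by (c). The proof is in Section~\ref{sec:proof}.

\subsection{Applications of the induced elliptic complex}

Fix $s\in\Nz$ and $1<p<\infty$. By \eqref{eq:homotopy},
\[
\Pi_k':=\cP_k\cA_k=\id-\Pi_k-\cS_k\in\fG^0.
\]

\begin{theorem}[Hodge-like decomposition]
\label{thm:hodge}
There is a topologically direct decomposition
\[
W^{s,p}\Gamma(\E_k)=\sR^{s,p}(\cA_{k-1})\oplus\sR^{s,p}(\cA_k^*;B_k^*)\oplus\sH^k,
\]
whose projections are $\Pi_k$, $\Pi_k'$ and $\cS_k$. The same holds for smooth sections, and the summands are then $L^2$-orthogonal. Furthermore,
\begin{equation}
\label{eq:dual}
\cA_k^*\cP_k^*=\Pi_k',\qquad B_k^*\cP_k^*=0.
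\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:hodge}, and draw two consequences now.

\begin{theorem}[Cohomology groups]
\label{thm:coh}
We have
\[
\sN^{s,p}(\cA_k)=\sR^{s,p}(\cA_{k-1})\oplus\sH^k,
\qquad
\sN^{s,p}(\cA_{k-1}^*,B_{k-1}^*)=\sR^{s,p}(\cA_k^*;B_k^*)\oplus\sH^k,
\]
and likewise for smooth sections.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:hodge}, the left-hand sides are the annihilators of $\Pi_k'(L^q)$ and $\Pi_k(L^q)$. These are the kernels in $W^{s,p}$ of the self-adjoint projections $\Pi_k'$ and $\Pi_k$, which are the right-hand sides. For smooth sections, $\ker\cA_k=\ker\Pi_k'$ since $\Pi_k'=\cP_k\cA_k$ and $\cA_k\Pi_k'=\cA_k$. The second identity is Theorem~\ref{thm:main}(c) combined with Theorem~\ref{thm:hodge}.
\end{proof}

\begin{theorem}[Overdetermined boundary-value problem]
Let $s\ge\max(m_{k-1},m_k)$, and let $\chi\in W^{s-m_k,p}\Gamma(\E_{k+1})$, $\theta\in W^{s-m_{k-1},p}\Gamma(\E_{k-1})$ and $\phi\in W^{s,p}\Gamma(\E_k)$. Put $\theta'=\theta-\cA_{k-1}^*\phi$. The problem
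\[
\cA_k\psi=\chi,\qquad \cA_{k-1}^*\psi=\theta,\qquad B_{k-1}^*\psi=B_{k-1}^*\phi
\]
has a solution $\psi\in W^{s,p}\Gamma(\E_k)$ if and only if:
\begin{enumerate}
\item $\chi\in\sN^{0,p}(\cA_{k+1})$ and $\chi\perp\sH^{k+1}$.
\item $\theta'\in\sN^{0,p}(\cA_{k-2}^*,B_{k-2}^*)$.
\item $\ip{\theta}{\nu}=-\ip{B_{k-1}^*\phi}{B_{k-1}\nu}$ for all $\nu\in\sH^{k-1}$.
\end{enumerate}
In that case the solutions form the affine space $\psi_0+\sH^k$, where
\begin{equation}
\label{eq:solution}
\psi_0=\cP_k\chi+\Pi_k(\phi+\cP_{k-1}^*\theta').
\end{equation}
Every $\psi\in W^{s,p}\Gamma(\E_k)$ satisfies
\[
\|\psi\|_{s,p}\lesssim\|\cA_k\psi\|_{s-m_k,p}+\|\cA_{k-1}^*\psi\|_{s-m_{k-1},p}
+\sum_i\|B^*_{k-1,(i)}\psi\|_{s-i-1/p,p}+\|\cS_k\psi\|_{0,p}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:green}, condition (c) says that $\theta'\perp\sH^{k-1}$. By Theorem~\ref{thm:coh}, the three conditions are thus equivalent to
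\[
\Pi_{k+1}\chi=\chi\qquad\text{and}\qquad\Pi_{k-1}'\theta'=\theta'.
\]
They are necessary, since a solution gives $\chi=\cA_k\psi$ and $\theta'=\cA_{k-1}^*(\psi-\phi)$ with $B_{k-1}^*(\psi-\phi)=0$.

Suppose that they hold. Then $\cA_k\psi_0=\Pi_{k+1}\chi=\chi$. The operators $\cA_{k-1}^*$ and $B_{k-1}^*$ vanish on $\ker\Pi_k$, so they take the same values on $\psi_0$ as on $\phi+\cP_{k-1}^*\theta'$. By \eqref{eq:dual} these values are $\theta$ and $B_{k-1}^*\phi$. A solution of the homogeneous problem is killed by $\Pi_k$ and $\Pi_k'$, and so lies in $\sH^k$.

For the estimate, take $\chi=\cA_k\psi$ and $\theta=\cA_{k-1}^*\psi$, and choose $\phi$ by \eqref{eq:lift} with $B_{k-1}^*\phi=B_{k-1}^*\psi$. Since $\cS_k\psi_0=0$, we have $\psi=\psi_0+\cS_k\psi$. Apply (G2) to \eqref{eq:solution}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the induced elliptic complex}
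\label{sec:proof}

We prove Theorem~\ref{thm:main} by induction on $k$, in four stages, and then deduce Theorem~\ref{thm:hodge}.

\subsection{Stage 1: The induction hypothesis}

Assume that we have $\cA_{k-1}=A_{k-1}+G_{k-1}$ with $G_{k-1}\in\fG^{\epsilon_{k-1}}$, and $\cP_{k-1}\in\fG^{-m_{k-1}}$, such that $\Pi_k=\cA_{k-1}\cP_{k-1}$ satisfies
\begin{equation}
\label{eq:IH}
\Pi_k=A_{k-1}\cP_{k-1},\qquad \Pi_k^*=\Pi_k,\qquad \Pi_k\cA_{k-1}=\cA_{k-1}.
\end{equation}
For $k=0$ all of these operators are zero, and there is nothing to check.

By (G1), $\Pi_k\in\fG^0$. By \eqref{eq:IH}, it is a self-adjoint projection with range $\sR(\cA_{k-1})$. Its kernel consists of the smooth sections orthogonal to that range, which by Lemma~\ref{lem:green} form the space $\sN(\cA_{k-1}^*,B_{k-1}^*)$. Thus \eqref{eq:IH} implies Item (c) for the index $k-1$. In particular,
\begin{equation}
\label{eq:factor}
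\cA_{k-1}^*=\cA_{k-1}^*\Pi_k,\qquad B_{k-1}^*=B_{k-1}^*\Pi_k.
\end{equation}

\subsection{Stage 2: Construction of $\cA_k$}

Items (a) and (b) prescribe $\cA_k$ on the range and on the kernel of $\Pi_k$. Exactly one linear map satisfies them, namely
\[
\cA_k=A_k(\id-\Pi_k).
\]
By \eqref{eq:IH}, Definition~\ref{def:pre}(b) and (G1),
\[
G_k=-A_k\Pi_k=-(A_kA_{k-1})\cP_{k-1}\in\fG^{m_{k-1}+\epsilon_k}\,\fG^{-m_{k-1}}\subseteq\fG^{\epsilon_k}.
\]
This proves Item (d), and shows that $\cA_k$ is an adapted Green operator.

\subsection{Stage 3: An overdetermined elliptic operator}

Let $\Lambda\in\fG^{m_k}$ be an order reduction on $\E_k$, and define
\[
D:\Gamma(\E_k)\to\Gamma(\E_{k+1}\oplus\E_k),
\qquad
D\psi=(\cA_k\psi,\Lambda\Pi_k\psi).
\]
Then $D\in\fG^{m_k}$, and $\ker D=\ker\cA_k\cap\ker\Pi_k=\sH^k$.

\begin{lemma}
The operator $D$ is OD elliptic.
\end{lemma}

\begin{proof}
Let $\sigma$ be either symbol, and suppose that $\sigma(D)v=0$. Since $G_k$ and $G_{k-1}^*$ are of lower order, $\sigma(\cA_k)=\sigma(A_k)$ and $\sigma(\cA_{k-1}^*)=\sigma(A_{k-1}^*)$. The first component of $D$ gives $\sigma(A_k)v=0$. The second gives $\sigma(\Pi_k)v=0$, since $\sigma(\Lambda)$ is injective. Taking symbols in \eqref{eq:factor}, component by component, we obtain
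\[
\sigma(A_{k-1}^*)v=0\qquad\text{and}\qquad\sigma(B^*_{k-1,(i)})v=0\quad\text{for all $i$}.
\]
By Definition~\ref{def:pre}(a), $v=0$.
\end{proof}

\subsection{Stage 4: Construction of $\cP_k$}
\label{sec:stage4}

Proposition~\ref{prop:ls} shows that $\sH^k$ is finite-dimensional, and provides $Q\in\fG^{-m_k}$ with $QD=\id-\cS_k$, $\cS_kQ=0$ and $DQ$ self-adjoint. Define $\cP_k\in\fG^{-m_k}$ by
\[
\cP_k\eta=(\id-\Pi_k)\,Q(\eta,0).
\]
We have $\Pi_k\cS_k=0$, and hence $\cS_k\Pi_k=0$ by taking adjoints. It follows that $\Pi_k\cP_k=\cS_k\cP_k=0$. Since $(\cA_k\psi,0)=D(\id-\Pi_k)\psi$,
\[
\cP_k\cA_k=(\id-\Pi_k)(\id-\cS_k)(\id-\Pi_k)=\id-\Pi_k-\cS_k.
\]
This is \eqref{eq:homotopy}, so Item (e) holds.

It remains to check the three identities \eqref{eq:IH} for $\Pi_{k+1}=\cA_k\cP_k$.
\begin{enumerate}
\item $\Pi_{k+1}=A_k\cP_k$, because $\Pi_k\cP_k=0$.
\item $\Pi_{k+1}\eta=\cA_kQ(\eta,0)$ is the first component of $DQ(\eta,0)$. So $\Pi_{k+1}$ is a diagonal block of a self-adjoint operator, and is self-adjoint.
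\item $\Pi_{k+1}\cA_k=\cA_k(\id-\Pi_k-\cS_k)=\cA_k$.
\end{enumerate}
This closes the induction and proves Theorem~\ref{thm:main}.\qed

\medskip
For real bundles and operators, apply the above to the complexifications. By \eqref{eq:homotopy}, $\cP_k\eta$ is the only solution of $\cA_k\psi=\Pi_{k+1}\eta$ with $\Pi_k\psi=\cS_k\psi=0$, so it does not depend on $\Lambda$. Inductively, $\cA_k$, $\cS_k$, $\Pi_{k+1}$ and $\cP_k$ commute with complex conjugation, and are therefore real.

\subsection{The Hodge-like decomposition}
\label{sec:hodge}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
The operators $\Pi_k$, $\Pi_k'$ and $\cS_k$ are mutually annihilating self-adjoint projections with sum $\id$. They lie in $\fG^0$, so they are continuous on smooth sections and on $W^{s,p}$. Only their ranges need to be identified, and the argument is the same in both settings.

The range of $\cS_k$ is $\sH^k$. The range of $\Pi_k$ is $\sR^{s,p}(\cA_{k-1})$, because $\Pi_k=\cA_{k-1}\cP_{k-1}$ and $\Pi_k\cA_{k-1}=\cA_{k-1}$.

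For smooth $\psi$ and $\zeta$,
\[
\ip{\cA_k\psi}{\cP_k^*\zeta}=\ip{\Pi_k'\psi}{\zeta}=\ip{\psi}{\Pi_k'\zeta}.
\]
Lemma~\ref{lem:green} gives \eqref{eq:dual}, so the range of $\Pi_k'$ is contained in $\sR^{s,p}(\cA_k^*;B_k^*)$. Conversely, let $\eta\in W^{s+m_k,p}$ satisfy $B_k^*\eta=0$. For smooth $\psi$, Green's formula and $\cA_k\Pi_k'=\cA_k$ give
\[
\ip{\Pi_k'\psi}{\cA_k^*\eta}=\ip{\cA_k\Pi_k'\psi}{\eta}=\ip{\cA_k\psi}{\eta}=\ip{\psi}{\cA_k^*\eta}.
\]
Hence $\Pi_k'\cA_k^*\eta=\cA_k^*\eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Saint-Venant problem}
\label{sec:SV}

Step $k$ of the induction uses Definition~\ref{def:pre} only at the index $k$, and Green's formula only for $A_{k-1}$. Calabi's problem therefore requires just two operators. On one-forms $\omega$ and symmetric tensors $\tau$ over $(M,g)$, let
\[
\begin{aligned}
(A_0\omega)_{ij}&=\tfrac12(\nabla_i\omega_j+\nabla_j\omega_i)=\tfrac12(\mathcal{L}_{\omega^\sharp}g)_{ij},\\
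(H\tau)_{ijkl}&=\nabla_{ik}\tau_{jl}-\nabla_{jk}\tau_{il}-\nabla_{il}\tau_{jk}+\nabla_{jl}\tau_{ik},
\end{aligned}
\]
where $\nabla_{ik}$ is the symmetrized second covariant derivative. The operator $A_0$ is adapted, with $A_0^*=-\operatorname{div}$, $B_0\omega=\omega|_{\dM}$ and $B_0^*\tau=\tau(\mathfrak{n},\cdot)$, where $\mathfrak{n}$ is the outer unit normal.

\begin{theorem}[\cite{KL25}]
There is an operator $\mathbf{H}$ with $\mathbf{H}-H\in\fG^0$ such that $\sH^1=\ker(\mathbf{H}\oplus A_0^*\oplus B_0^*)$ is finite-dimensional, and such that a smooth symmetric tensor $\tau$ is a Lie derivative of $g$ if and only if $\mathbf{H}\tau=0$ and $\tau\perp\sH^1$.
\end{theorem}

\begin{proof}
We verify Definition~\ref{def:pre} for $k=0,1$, with $A_1=H$. The third derivatives in $HA_0\omega$ cancel once they are allowed to commute. What remains are curvature terms, of order at most one in $\omega$. This is condition (b).

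The interior symbol of $A_0$ is the symmetric product with $i\xi$, which is injective. If $\tau(\xi,\cdot)=0$, then contracting $\sigma_M(H)\tau$ with $\xi$ in its first and third indices gives $-|\xi|^4\tau$. So the interior symbols of $A_0^*$ and $H$ have no common nonzero null vector.

Denote boundary symbols by a hat, tangential indices by $a,b$, the inward normal index by $n$, and the derivative on $\R_+$ by a dot. We have
\[
(\hat A_0\omega)_{nn}=\dot\omega_n,\qquad 2(\hat A_0\omega)_{an}=\dot\omega_a+i\xi'_a\omega_n.
\]
Differentiation is bijective on $\sS(\overline{\R}_+)$. Hence these components determine $\omega$ and can be prescribed freely. In particular, $\hat A_0$ is injective.

Now let $\tau$ be a Schwartz function with $\hat H\tau=0$, $\hat A_0^*\tau=0$ and $\hat B_0^*\tau=0$. Choose $\omega$ so that $\rho=\tau-\hat A_0\omega$ has no normal components. Since $\hat H\hat A_0=0$, we get $\ddot\rho_{ab}=(\hat H\rho)_{nanb}=0$, so $\rho=0$. Integration by parts on $\R_+$ gives $\|\tau\|^2=\ip{\hat A_0\omega}{\tau}=0$. This proves condition (a).

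Steps $k=0,1$ of Section~\ref{sec:proof} yield $\mathbf{H}=\cA_1$, the finite-dimensionality of $\sH^1$, and
\[
\tau=A_0\cP_0\tau+\cP_1\mathbf{H}\tau+\cS_1\tau.
\]
The two conditions are therefore sufficient. They are necessary because $\mathbf{H}A_0=0$ and $\cS_1A_0=\cS_1\Pi_1A_0=0$.
\end{proof}

\end{document}
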